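\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=7em]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Steinberg property]{The Steinberg property for crystallographic\\ complex reflection groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Puente and Shepler found which crystallographic complex reflection groups $G(r,p,n)\ltimes\Lambda$ act freely away from their reflecting hyperplanes. Their main theorem, in which $G(r,p,n)$ is not a Coxeter group, was proved by working through Popov's list of these groups. We give a short proof that assumes no classification. With one exception, the lattice is described by a single congruence on the sum of the coordinates. An element of prime order in a stabilizer then leads to a reflecting hyperplane by a computation modulo $2$ or $3$. We also settle the question for the invariant lattices that do not give reflection groups.
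\end{abstract}

\maketitle

\section{Introduction}

We revisit the question of when a crystallographic complex reflection group acts freely on the complement of its mirrors. Such a group is a discrete cocompact group of isometries of $V=\CC^n$ generated by reflections in affine hyperplanes. The principal examples in Popov's classification~\cite{Popov} have the form $G\ltimes\Lambda$, where $G=G(r,p,n)$ is one of the monomial groups of Shephard and Todd~\cite{ST} and $\Lambda$ is a $G$-invariant lattice of rank $2n$.

Call a point {\em nonregular} if a nonidentity element of the group fixes it. A group has the {\em Steinberg property} if each nonregular point lies on one of its reflecting hyperplanes. By work of Steinberg~\cite{Steinberg,Steinberg68}, finite reflection groups and affine Weyl groups have this property. Puente and Shepler~\cite{PS} decided which crystallographic reflection groups $G(r,p,n)\ltimes\Lambda$ have it, and Dal Martello~\cite{DM} has since used their answer to study braid groups and Hecke algebras. We give a new proof of their main theorem. Two groups are {\em equivalent} if they are conjugate by an invertible affine map.

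\begin{theorem}[Puente--Shepler]\label{main}
Suppose $G=G(r,p,n)$ is not a Coxeter group, $\Lambda\subset\CC^n$ is a $G$-invariant lattice of rank $2n$, and $W=G\ltimes\Lambda$ is generated by reflections. Then $W$ has the Steinberg property if and only if $r\neq p$ and $W$ is equivalent to neither $[G(3,1,n)]_2$ nor $[G(6,3,2)]_2$.
\end{theorem}

Here are the two exceptions, with $\om=e^{2\pi i/3}$. Remark~\ref{names} matches these descriptions with the usual ones.

\begin{example}\label{ex3}
For $n\geq2$, the group $[G(3,1,n)]_2$ has linear part $G(3,1,n)$ and lattice
$$\{v\in\ZZ[\om]^n:\ v_1+\dots+v_n\in(1-\om)\ZZ[\om]\}.$$
\end{example}

\begin{example}\label{ex6}
The group $[G(6,3,2)]_2$ has linear part $G(6,3,2)$ and lattice
$$\{(x,y)\in\ZZ[\om]^2:\ \bar x+y\in2\ZZ[\om]\}.$$
\end{example}

The hypothesis that $W$ is a reflection group appears in the theorem as proved in~\cite[\S6]{PS}, but not in the wording of~\cite[Theorem~1.1]{PS}. Example~\ref{needed} shows that it cannot be dropped. The following supplement completes the answer for all invariant lattices.

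\begin{theorem}\label{other}
Suppose $G=G(r,p,n)$ is not a Coxeter group and $\Lambda\subset\CC^n$ is a $G$-invariant lattice of rank $2n$. If $G\ltimes\Lambda$ is not generated by reflections, then it does not have the Steinberg property.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know is the original one. It takes Popov's table of lattices as input and treats the entries using normal forms for weighted cycles, orbits of plane groups, inclusions among the groups taken from Malle~\cite{Malle}, and separate computations in rank $2$. We keep from~\cite{PS} the idea of comparing the coordinates of a fixed point under a plane group, and make two changes. First, we describe the lattices by congruences instead of generators. This description can be derived from scratch in about a page, and it puts all the lattices but one into a single family. Second, we start from a point off the reflecting hyperplanes and take an element of prime order in its stabilizer. Its linear part is forced to be diagonal, and one short argument (Proposition~\ref{positive}) then covers every group with the Steinberg property. No result of~\cite{PS} or~\cite{Popov} is used. We do not discuss the separate theorem of~\cite[\S7]{PS} on Coxeter linear parts.

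The list of lattices that we recover is Popov's, as is the use of roots to find them; Rains~\cite[\S3]{Rains} gives another derivation, in any characteristic. Auffarth and Lucchini Arteche~\cite{ALA}, joined by Quezada in dimension $2$~\cite{ALAQ}, determined when all stabilizers on the torus $V/\Lambda$ are {\em generated} by reflections. That condition is stronger than the Steinberg property, but their approach is close to ours, since they too compare $V/\Lambda$ with a power of an elliptic curve. They also point out that an invariant lattice need not give a reflection group.

\subsection*{Outline}
Section~\ref{setup} translates the problem into conditions on coordinates, and Section~\ref{lattices} finds the lattices. The two directions of Theorem~\ref{main} occupy Sections~\ref{passing} and~\ref{failing}. Theorem~\ref{other}, which is not needed for Theorem~\ref{main}, is proved in Section~\ref{nonroot}.

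%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflections and stabilizers}\label{setup}

Write $v=v_1e_1+\dots+v_ne_n$ for vectors in $V=\CC^n$. Fix positive integers $p\mid r$ and put
$$\xi=e^{2\pi i/r},\qquad \mu=\langle\xi\rangle,\qquad R=\ZZ[\xi],\qquad \theta=1-\xi .$$
Note that $\theta$ divides $1-\zeta$ in $R$ for every $\zeta\in\mu$.

\subsection*{The linear part}
The group $G=G(r,p,n)$ consists of the monomial matrices whose nonzero entries lie in $\mu$ and have product in $\langle\xi^p\rangle$. It is normal in $G(r,1,n)$ and is generated by its reflections. These are the maps $s$ of the two kinds
\begin{equation}\label{refl}
\begin{aligned}
v-sv&=(1-\lambda)v_j\,e_j && (1\neq\lambda\in\langle\xi^p\rangle),\\
v-sv&=(v_j-\zeta v_k)(e_j-\bar\zeta e_k) && (j\neq k,\ \zeta\in\mu).
\end{aligned}
\end{equation}
The triples $(j,k,\zeta)$ and $(k,j,\bar\zeta)$ give the same reflection.

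\subsection*{The affine group}
Let $\Lambda$ be a $G$-invariant lattice of rank $2n$, and let $W=G\ltimes\Lambda$ be the group of maps $v\mapsto gv+b$ with $g\in G$ and $b\in\Lambda$. A {\em reflection} in $W$ is an element whose fixed set is an affine hyperplane, called a {\em reflecting hyperplane}. A {\em root} is a vector of $\Lambda$ lying in $(1-s)V$ for some reflection $s\in G$. The stabilizer in $G$ of the point $u+\Lambda$ of $V/\Lambda$ is
$$G_u=\{g\in G:\ u-gu\in\Lambda\}.$$

\begin{lemma}\label{basic}
Let $u\in V$.
\begin{itemize}
\item[(1)] The point $u$ is nonregular if and only if $G_u\neq1$.
\item[(2)] The point $u$ lies on a reflecting hyperplane if and only if $G_u$ contains a reflection, that is, if and only if one of the following holds:
\begin{itemize}
\item[(A)] $(1-\lambda)u_j\,e_j\in\Lambda$ for some $j$ and some $\lambda\neq1$ in $\langle\xi^p\rangle$;
\item[(B)] $(u_j-\zeta u_k)(e_j-\bar\zeta e_k)\in\Lambda$ for some $j\neq k$ and some $\zeta\in\mu$.
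\end{itemize}
\item[(3)] The group $W$ is generated by reflections if and only if the roots span $\Lambda$ over $\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $W$ fixing $u$ are the maps $v\mapsto gv+(u-gu)$ with $g\in G_u$, and such a map has fixed set $u+\ker(1-g)$. This gives (1) and (2). It also shows that the reflections of $W$ are the maps $v\mapsto sv+b$ with $s$ a reflection and $b\in\Lambda\cap(1-s)V$. They generate $G\ltimes\Lambda'$, where $\Lambda'$ is the span of the roots.
\end{proof}

\subsection*{Conventions}
Suppose $G$ is not a Coxeter group. If $n=1$, then $r\neq p$, every nonidentity element of $G$ is a reflection, and every vector of $\Lambda$ is a root, so both theorems hold. Since $G(1,1,n)$, $G(2,p,n)$ and $G(r,r,2)$ are Coxeter groups, we assume from now on that
$$n\geq2,\qquad r\geq3,\qquad\text{and}\qquad n\geq3\ \text{ if }\ p=r.$$
Rescaling $\Lambda$, or applying an element of $G(r,1,n)$ to it, replaces $W$ by an equivalent group with the same linear part. Equivalence preserves the Steinberg property.

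%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of the lattices}\label{lattices}

\subsection*{Rank 1}
The next lemma holds all the arithmetic we need, and both parts are classical. For $r=3,4,6$, recall that $R=\ZZ+\ZZ\xi$ and that $aR$ has index $|a|^2$ in $R$ for $0\neq a\in R$. In particular, $|a|^2$ is an integer.

\begin{lemma}\label{plane}
\leavevmode
\begin{itemize}
\item[(1)] If $L$ is a nonzero discrete subgroup of $\CC$ with $\xi L\subset L$, then $r\in\{3,4,6\}$ and $L=cR$ for some $c\in\CC$.
\item[(2)] Let $(r,\ell,\delta)$ be $(4,2,1-i)$, $(6,2,2)$ or $(6,3,1-\om)$. Every element of $R\setminus\delta R$ is congruent modulo $\ell R$ to an element of $\mu$. Hence for $a,b\in R\setminus\delta R$ there is $\zeta\in\mu$ with $a-\zeta b\in\ell R$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) As $\xi$ is not real, $L$ has rank $2$. The trace $2\cos(2\pi/r)$ of $\xi$ on $L$ is an integer, so $r\in\{3,4,6\}$. Every complex number is then at distance less than $1$ from $R$, so a shortest nonzero $c\in L$ generates $L$ over $R$.

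(2) Of the $\ell^2$ classes modulo $\ell R$, exactly $\ell^2/|\delta|^2$ lie in $\delta R$. This leaves $2$, $3$ and $6$ classes, respectively. They are represented by $\{1,i\}$, $\{1,\om,\om^2\}$ and $\mu$, since each of these sets consists of units at mutual distance less than $\ell$.
\end{proof}

\subsection*{One family of lattices}
For an ideal $M$ of $R$, set
$$\Lambda(M)=\{v\in R^n:\ v_1+\dots+v_n\in M\}=Me_1+\sum_{j=2}^nR\,(e_{j-1}-e_j).$$

\begin{lemma}\label{generic}
Suppose $n\geq3$ or $p=1$. Then $r\in\{3,4,6\}$ and, after rescaling $\Lambda$,
\begin{equation}\label{norm}
t(e_j-\zeta e_k)\in\Lambda\iff t\in R\qquad(j\neq k,\ \zeta\in\mu).
\end{equation}
Moreover, the roots then span either $\Lambda(\theta R)$ or $\Lambda(R)=R^n$.
\end{lemma}

\begin{proof}
The vectors $\eta e_j-\zeta e_k$ with $j\neq k$ and $\eta,\zeta\in\mu$ form one $G$-orbit. This is clear if $p=1$, and if $n\geq3$ a third coordinate can be used to correct the product of the entries. So the discrete group $L=\{t:\ t(\eta e_j-\zeta e_k)\in\Lambda\}$ is independent of $j,k,\eta,\zeta$, and $\xi L=L$. It is nonzero because it contains $v_1-v_2$ for all $v\in\Lambda$, by~\eqref{refl}. By Lemma~\ref{plane}(1) we may rescale so that $L=R$, which is~\eqref{norm}.

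For $t\in R$, the span of the roots contains $t(e_j-e_k)$ and $\theta te_1=t(e_2-\xi e_1)-t(e_2-e_1)$, so it contains $\Lambda(\theta R)$. It lies in $R^n$ by~\eqref{norm}, since $te_j\in\Lambda$ implies $t(e_j-e_k)\in\Lambda$. Finally, $\Lambda(\theta R)$ has index $|\theta|^2\leq3$ in $R^n$, so no group lies strictly between them.
\end{proof}

The remaining groups are handled by the argument of Goursat's lemma.

\begin{lemma}\label{ranktwo}
Suppose $n=2$ and $1<p<r$. Then $r\in\{4,6\}$ and, up to equivalence,
$$\Lambda=\{(x,y)\in R^2:\ \bar x+y\in M\}$$
for an ideal $M$ containing $1-\xi^p$. This lattice is spanned by roots.
\end{lemma}

\begin{proof}
Let $L=\{v_j:\ v\in\Lambda\}$ and $M=\{t:\ te_j\in\Lambda\}$; neither depends on $j$. Both are stable under $\xi$ because $\diag(\xi,\bar\xi)\in G$, and $(1-\xi^p)L\subset M\subset L$ by~\eqref{refl}. Thus $L$ is discrete, and by Lemma~\ref{plane}(1) we may assume $L=R$. Then $(r,p)$ is $(4,2)$, $(6,2)$ or $(6,3)$, and $M$ is an ideal containing $1-\xi^p$, hence also the prime $\ell=r/p$.

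Choose $c$ with $(1,c)\in\Lambda$. Then $(\xi,c\bar\xi)\in\Lambda$, so $(x,c\bar x)\in\Lambda$ for all $x\in R$, and
$$\Lambda=\{(x,y)\in R^2:\ y-c\bar x\in M\}.$$
Projecting to the second coordinate gives $cR+M=R$. We are free to change $c$ modulo $M$, so we may assume that $c\notin\delta R$, with $\delta$ as in Lemma~\ref{plane}(2), and then that $c\in\mu$. Applying $\diag(1,-\bar c)\in G(r,1,2)$ makes $c=-1$. The resulting lattice is spanned by the roots $(1,-1)$ and $(\xi,-\bar\xi)$ and the roots in $Me_2$.
\end{proof}

\begin{prop}\label{list}
Suppose $p<r$ and $W$ is generated by reflections. Then $r\in\{3,4,6\}$, and $W$ is equivalent to $[G(6,3,2)]_2$ or to $G\ltimes\Lambda(M)$ for an ideal $M$ with
\begin{equation}\label{ideal}
1-\xi^p\in M,\qquad 1-\xi^2\in M,\qquad\text{and}\qquad 1-\xi\in M\ \text{ if }\ n\geq3.
\end{equation}
\end{prop}

\begin{proof}
If $n\geq3$ or $p=1$, combine Lemmas~\ref{basic}(3) and~\ref{generic}. Otherwise take $M$ from Lemma~\ref{ranktwo}. If $1-\xi^2\in M$, then $\bar x\equiv x$ modulo $M$ for all $x\in R$, so $\Lambda=\Lambda(M)$. If not, then $(r,p)=(6,3)$ and $2R\subset M\neq R$. By Lemma~\ref{plane}(2), $R/2R$ is a field, so $M=2R$ and we have Example~\ref{ex6}.
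\end{proof}

\begin{remark}\label{names}
In~\cite{PS}, the lattice of $[G(3,1,n)]_2$ is $Re_1+\theta^{-1}\sum_jR(e_{j-1}-e_j)$. Multiplying by $\theta$ gives $\Lambda(\theta R)$, the lattice of Example~\ref{ex3}. The lattice given there for $[G(6,3,2)]_2$, multiplied by $\xi$, is the span of $(\xi^2,-\xi)$ and $(1,-1)$ over $\ZZ[2\xi]=\ZZ+2R$. This span is contained in the lattice of Example~\ref{ex6}. The two vectors form an $R$-basis of $R^2$, so both lattices have index $4$ in $R^2$, and they are equal. Table~\ref{dictionary} records the other names, which we will not need.
\end{remark}

\begin{table}[ht]
\caption{The groups $G\ltimes\Lambda(M)$ with $p<r$, in the notation of~\cite{PS}}
\label{dictionary}
\centering
\begin{tabular}{ll}
\toprule
{\bf Ideal $M$} & {\bf Groups}\\
\midrule
$R$ & $[G(r,1,n)]_1$,\ \ $[G(4,2,n)]_2$,\ \ $[G(6,2,n)]_1$,\ \ $[G(6,3,n)]_1$\\
$(1-\xi)R\neq R$ & $[G(3,1,n)]_2$,\ \ $[G(4,1,n)]_2$,\ \ $[G(4,2,n)]_1$\\
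$(1-\xi^2)R$,\ \ $n=p=2$ & $[G(4,2,2)]_3$,\ \ $[G(6,2,2)]_2$\\
\bottomrule
\end{tabular}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Why do most groups have the Steinberg property?}\label{passing}

We treat all the groups with the property at once.

\begin{prop}\label{positive}
Let $r\in\{3,4,6\}$, $p<r$ and $\Lambda=\Lambda(M)$, where $M$ satisfies~\eqref{ideal} and $M=R$ if $r=3$. Then $W$ has the Steinberg property.
\end{prop}

\begin{proof}
For this lattice, the conditions of Lemma~\ref{basic} read
\begin{itemize}
\item[(A)] $(1-\lambda)u_j\in M$;
\item[(B)] $t=u_j-\zeta u_k$ lies in $R$, and $(1-\bar\zeta)t\in M$.
\end{itemize}
Suppose that a nonregular point $u$ satisfies neither. Choose $g\in G_u$ of prime order $\ell$. It is not a reflection.

We claim that $g$ is diagonal. If $n=2$, a nondiagonal monomial matrix of prime order has order $2$ and trace $0$, so it is a reflection. If $n\geq3$, a nonzero entry $\zeta$ of $g$ in position $(j,k)$ with $j\neq k$ gives $u_j-\zeta u_k\in R$, and then (B) holds because $1-\xi\in M$.

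So $\ell$ divides $r$, and at least two diagonal entries of $g$, say $\lambda_1$ and $\lambda_2$, are primitive $\ell$-th roots of unity. Since $u-gu\in R^n$,
$$(1-\lambda_1)u_1\in R\qquad\text{and}\qquad(1-\lambda_2)u_2\in R.$$

{\bf Case $r=3$.} Here $p=1$ and $M=R$, so (A) holds.

{\bf Case $r=4$.} Here $\ell=2$. The numbers $2u_1$ and $2u_2$ lie in $R$ but not in $M$, as (A) fails for $\lambda=-1$. If $1-i\in M$, then Lemma~\ref{plane}(2) gives $2u_1-2\zeta u_2\in2R$ for some $\zeta\in\mu$, and (B) holds. Otherwise $M=2R$ and $n=2$ by~\eqref{ideal}, so $g=-1$. Then $2u\in\Lambda$ gives $u_1+u_2\in R$, and (B) holds with $\zeta=-1$.

{\bf Case $r=6$.} Neither $u_1$ nor $u_2$ lies in $R$, as (A) fails for $\lambda=\xi^p$. Both $1-\lambda_1$ and $1-\lambda_2$ are unit multiples of the number $\delta$ in Lemma~\ref{plane}(2). Applying that lemma to $\delta u_1$ and $\delta u_2$ gives $\zeta\in\mu$ with
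$$t=u_1-\zeta u_2\in(\ell/\delta)R.$$
Recall that $1-\om=1-\xi^2\in M$. If $\ell=3$, then $t\in(1-\om)R\subset M$, and (B) holds. If $\ell=2$, then $t\in R$, and this remains true when $\zeta$ is replaced by $-\zeta$. So we may take $\zeta^3=1$. Then $1-\bar\zeta\in M$, and (B) holds.

Each case contradicts the choice of $u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Groups without the Steinberg property}\label{failing}

Table~\ref{points} lists a nonregular point for each remaining group. The points for $r=3$ come from~\cite[Table~2]{PS}, and points of the shape in the first row are used in~\cite[\S3.2]{ALA}.

\begin{table}[ht]
\caption{Nonregular points on no reflecting hyperplane}
\label{points}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
{\bf Group} & $u$ & $g\in G_u$ & $u-gu$\\
\midrule
$p=r\in\{4,6\}$ & $(\theta/2,\,0,\,*,\dots,*)$ & $\diag(-1,-1,1,\dots,1)$ & $\theta e_1$\\
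$p=r=3$ & $(1/\theta,\,-1/\theta,\,0,\,*,\dots,*)$ & $\diag(\om,\om,\om,1,\dots,1)$ & $e_1-e_2$\\
$[G(3,1,n)]_2$ & $(1/\theta,\,-1/\theta,\,*,\dots,*)$ & $\diag(\om,\om,1,\dots,1)$ & $e_1-e_2$\\
$[G(6,3,2)]_2$ & $(\xi-\frac12,\,\frac12)$ & $\diag(-1,-1)$ & $(2\xi-1,\,1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{prop}\label{negative}
The Steinberg property fails for every invariant lattice when $p=r$. It also fails for $[G(3,1,n)]_2$ and $[G(6,3,2)]_2$.
\end{prop}

\begin{proof}
When $p=r$, scale $\Lambda$ as in Lemma~\ref{generic}. In the first three rows of the table, \eqref{norm} then holds and $\Lambda\supset\Lambda(\theta R)$. So $u-gu\in\Lambda$, and $u$ is nonregular. Write $a\sim b$ if $a-\zeta b\in R$ for some $\zeta\in\mu$. Condition (B) says that $u_j\sim u_k$ for some $j\neq k$. Condition (A) never holds when $p=r$, and for $[G(3,1,n)]_2$ it says that some $u_j\sim0$.

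For $r=4,6$ we have $\theta/2\not\sim0$, because $0<|\theta/2|<1$. For $r=3$, the numbers $0$, $1/\theta$ and $-1/\theta$ lie in three different classes, because $|1/\theta|^2=\frac13$ and $|(1+\zeta)/\theta|^2\in\{\frac13,\frac43\}$. Each class is countable, so we can choose the entries $*$ in distinct classes different from these. Then (A) and (B) both fail.

In the last row, $2u\in\Lambda$ by Example~\ref{ex6}, so $u$ is nonregular. Condition (A) says that some $u_j\in R$, which is false as $0<|u_j|<1$. Condition (B) says that
$$t=\xi-\tfrac12(1+\zeta)\in R\qquad\text{and}\qquad\bar t-\bar\zeta t\in2R$$
for some $\zeta\in\mu$. The first requirement forces $\zeta=\pm1$, since otherwise $0<|1+\zeta|<2$. But $\bar t-\bar\zeta t$ equals $-i\sqrt3$ for $\zeta=1$ and equals $1$ for $\zeta=-1$, and neither lies in $2R$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
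The conditions are necessary by Proposition~\ref{negative}. Conversely, suppose they hold. By Proposition~\ref{list}, we may assume $\Lambda=\Lambda(M)$ with $M$ as in~\eqref{ideal}. If $r=3$, then $p=1$ and $M$ is $R$ or $\theta R$. The second choice gives $[G(3,1,n)]_2$, so $M=R$. Thus Proposition~\ref{positive} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices not spanned by roots}\label{nonroot}

We turn to the semi-direct products that are not reflection groups. Their lattices are related to the ``diagonal'' kernels of~\cite[\S3.2]{ALA}.

\begin{example}\label{needed}
Let $G=G(4,1,3)$ and $\tau=(1+i)/2$. The lattice $\Lambda=R^3+\ZZ(\tau,\tau,\tau)$ is invariant because $i\tau=\tau-1$. Every root has a zero coordinate and so lies in $R^3$. Hence $W$ is not generated by reflections. The point $u=(z,\,z+\tau,\,\tau/2)$ is nonregular, since $G_u$ contains $v\mapsto(v_2,v_1,-v_3)$. For all but countably many $z$, it satisfies neither (A) nor (B). So the Steinberg property fails, although $r\neq p$ and $W$ is not one of the exceptions in Theorem~\ref{main}.
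\end{example}

The general case follows the same pattern.

\begin{proof}[Proof of Theorem~\ref{other}]
By Proposition~\ref{negative} we may assume $p<r$. The roots do not span $\Lambda$, so Lemma~\ref{ranktwo} shows that $n\geq3$ or $p=1$. Scale $\Lambda$ as in Lemma~\ref{generic}. Then $\Lambda\supset\Lambda(\theta R)$, and $\Lambda$ is neither $\Lambda(\theta R)$ nor $R^n$, as both are spanned by roots. So there is a vector $v\in\Lambda\setminus R^n$.

By~\eqref{refl} and~\eqref{norm}, $v_j-\zeta v_k\in R$ for all $j\neq k$ and $\zeta\in\mu$. Thus all coordinates of $v$ are congruent modulo $R$ to one number $\tau\notin R$, and $\theta\tau\in R$. In particular $\theta$ is not a unit, so $r\in\{3,4\}$ and $\ell=|\theta|^2$ is the prime dividing $r$. The number $\tau$ has order $\ell$ modulo $R$, and $\theta\tau$ generates the additive group $R/\theta R$.

All roots lie in $R^n$, so (A) and (B) fail for any point $u$ with
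\begin{equation}\label{free}
u_j-\zeta u_k\notin R\quad\text{for all $j,k$ and all $\zeta\in\mu$, except when $j=k$ and $\zeta=1$.}
\end{equation}
It suffices to find such a point and an element $g\in G$ with $u-gu\in v+\Lambda(\theta R)$, since then $1\neq g\in G_u$.

Divide the coordinates into blocks of size $\ell$, leaving at most $\ell-1$ over. On each block, let
$$u=(z,\ z+\tau,\ \dots,\ z+(\ell-1)\tau),\qquad g(y_1,\dots,y_\ell)=(y_\ell,y_1,\dots,y_{\ell-1}),$$
with a separate parameter $z$ for each block. Assign distinct primitive $\ell$-th roots of unity $\lambda_j$ to the leftover coordinates. There, let $g$ multiply by $\lambda_j$ and put $u_j=\tau/(1-\lambda_j)$. Then $u-gu\in v+R^n$. Also $g\in G$, since the nontrivial cyclic $\ell$-group $\langle\xi^p\rangle$ contains each $\lambda_j$.

We check~\eqref{free}. Suppose $j$ or $k$ lies in a block. Then $u_j-\zeta u_k$ is either a nonconstant affine function of the parameters or equals $m\tau$ with $0<|m|<\ell$. So these conditions hold once the parameters avoid countably many hyperplanes. Now suppose $j$ and $k$ are left over. If $j=k$ and $\zeta\neq1$, then $1-\zeta$ divides $1-\lambda_j$ in $R$, so $(1-\zeta)u_j\in R$ would give $\tau\in R$. If $j\neq k$, then $r=3$ and $u_k=-\lambda_ju_j$, so
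$$(1-\lambda_j)(u_j-\zeta u_k)=(1+\zeta\lambda_j)\tau\equiv2\tau\not\equiv0\pmod R .$$

Finally, let $d=\diag(\xi,1,\dots,1)$. Replacing $(u,g)$ by $(du,dgd^{-1})$ preserves~\eqref{free} and changes $w=u-gu$ to $w-\theta w_1e_1$. Since $w_1\in\tau+R$, the vector $w-v$ stays in $R^n$, while its coordinate sum changes by $-\theta\tau$ modulo $\theta R$. After at most $\ell-1$ such replacements, $w-v\in\Lambda(\theta R)$.
\end{proof}

\end{document}
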